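\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\colim}{colim}
\newenvironment{pf}{\par\noindent\textit{Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of To\"en's theorem on the rational $G$-theory
of Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\def\abstractname{R\'esum\'e}
\begin{abstract}
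Nous red\'emontrons le th\'eor\`eme de To\"en sur la $G$-th\'eorie
rationnelle des champs de Deligne--Mumford. Un idempotent explicite
remplace les enveloppes de Chow, et ram\`ene l'\'enonc\'e \`a un calcul de
caract\`eres.
\end{abstract}

\def\abstractname{Abstract}
\begin{abstract}
We reprove To\"en's theorem on the rational $G$-theory of
Deligne--Mumford stacks, over any noetherian base and with no tameness or
global quotient hypothesis. An explicit idempotent replaces Chow envelopes,
and reduces the statement to a computation with the characters of a finite
group.
\end{abstract}

\textsf{Keywords:} $G$-theory, algebraic stacks, induction theorems.

\tableofcontents

\section{Introduction}

In \cite[Thm.~2.4]{T}, building on \cite{T1,T2}, To\"en identified the
rational $G$-theory of a separated Deligne--Mumford stack $F$ with an
\'etale hypercohomology spectrum $G^{\chi}(F)$ of its stack $C^t_F$ of tame
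cyclic subgroups. For regular $F$ his proof rests on Vistoli's theorem for
finite group actions \cite{V}, extended to mixed characteristic. For general
$F$ he constructs a simplicial resolution by trivial gerbes, using finite
covers by schemes and normalization. He then applies a proper descent
theorem, and checks that the result does not depend on the resolution. We
know of no other proof in this generality; the recent paper \cite{CDH}, for
instance, quotes the theorem from \cite{T}.

The proof given here uses no resolution, no proper descent, and neither
Vistoli's theorem nor a concentration or self-intersection formula. We work
on the stack $C_F$ of \emph{all} cyclic subgroups, tame or not, which is
finite over $F$. An idempotent made of permutation representations cuts out
a summand $P(F)$ of its rational $G$-theory, and direct image and
diagonalization give two morphisms
$$G(F)\xleftarrow{\ \alpha\ }P(F)\xrightarrow{\ \beta\ }G^{\chi}(F).$$
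Both are covariant by construction. By noetherian induction it is enough to
see that they are invertible for the classifying stack of a finite group
over a field, and there both are the identity on class functions. The
regular case is a formal consequence.

Several of the ideas are borrowed. The diagonalization morphism, the use of
descent on the moduli space and the reduction to gerbes over a field are
To\"en's. Recovering $G(F)$ by direct image from a summand of the
$G$-theory of fixed loci goes back to \cite{V}. For quotient stacks this
line was developed by Vezzosi--Vistoli \cite{VV}, Edidin--Graham \cite{EG},
Krishna--Sreedhar \cite{KS}, and in the theses of Schadeck \cite{Sc} and
Sala \cite{Sa}, which use the cyclotomic inertia and are the closest to our
point of view. For a quotient stack, the representation ring of the group is
available to produce the summands. Our idempotent is locally a classical
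idempotent of the Burnside ring (\cite{So,D}). What we add is the
observation that it glues on the moduli space of any $F$, and that it kills
the wild locus of $C_F$ by itself.

Section 2 contains the definitions and the statement. Section 3 contains the
proof, including that of the one descent result we need; no result of
\cite{T,T1,T2} is assumed. Section 4 is a complement, which checks that the
inverse images in the statement are always defined.

\bigskip
\noindent\textit{Notation and conventions:}
\medskip

A \emph{stack} is a separated Deligne--Mumford stack of finite type over a
noetherian scheme $S$. In \cite{T} the base is regular, but we shall not
need this. A stack $F$ has a moduli space $M$, separated and of finite type
over $S$. The morphism $F\to M$ is proper and quasi-finite, and its
formation commutes with \'etale base change. We write $F_T=F\times_MT$. A
\emph{chart} is an \'etale $V\to M$ together with a presentation
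$F_V=[X/H]$, where $H$ is a finite group and $X$ an algebraic space; $X$ is
then finite over $V$. Charts cover $M$. For these facts see
\cite[11.1.2, 11.3.1]{O}.

The site $F_{et}$ consists of the algebraic spaces that are \'etale,
separated and of finite type over $F$. Spectra and presheaves of spectra are
treated $\infty$-categorically. \emph{Sheaf} means hypersheaf, so
equivalences of sheaves are detected on stalks. We write $\mathbb{H}$ for
the global sections of the associated sheaf, and $E_*$ for the homotopy
groups of $E$.

We denote by $K(F)$ and $G(F)$ the \emph{rationalized} $K$-theory spectra of
perfect complexes and of complexes with bounded coherent cohomology. They
coincide when $F$ is regular. The first is a commutative ring spectrum and
the second a module over it (\cite{BGT}). By \cite{Ba}, $G(F)$ is also the
rational $K$-theory of the abelian category of coherent sheaves, so
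Quillen's theorems on localization, d\'evissage and filtered colimits apply
(\cite{Q}). In particular $G(Z)\to G(F)\to G(F-Z)$ is a fibre sequence for
every closed substack $Z$. Flat base change and the projection formula are
used freely.

\section{Cyclic subgroups and the comparison morphisms}

The definitions of this section are those of \cite[\S2]{T}.

\begin{df}
The stack $C_F$ classifies pairs $(s,c)$, where $s$ is an object of $F$ and
$c\subset\Aut(s)$ is a subgroup scheme which is \'etale locally constant and
cyclic. The open substack on which the order of $c$ is invertible is denoted
by $j:C^t_F\hookrightarrow C_F$. We write $\pi:C_F\to F$ for the projection,
and $\pi^t=\pi j$.
\end{df}

Suppose that $F=[X/H]$. A finite \'etale subgroup of the constant group $H$
is open and closed in it. So $C_F\times_FX$ is the disjoint union of the
fixed loci $X^c$ of all cyclic subgroups $c\subset H$. Dividing by $H$, we
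get
\begin{equation}\label{chart}
C_F=\coprod_c\,[X^c/N_c],\qquad
C^t_F=\coprod_c\,[X^c\otimes\Z[1/|c|]\,/N_c],
\end{equation}
where $c$ now runs through representatives of the conjugacy classes, and
$N_c$ is the normalizer. Hence $\pi$ is representable and finite for every
$F$. The formation of $C_F$ commutes with any base change $T\to M$.

Let $\cX$ be the sheaf of characters of the universal subgroup on $C^t_F$.
Locally $\Q[\cX]\simeq\Q[t]/(t^n-1)$. The quotient by the $n$-th cyclotomic
polynomial does not depend on the generator $t$ of $\cX$, and so defines a
locally constant sheaf of algebras $\Lambda$.

\begin{df}
We put
$$K^{\chi}(F)=\mathbb{H}((C^t_F)_{et},K\otimes\Lambda),\qquad
G^{\chi}(F)=\mathbb{H}((C^t_F)_{et},G\otimes\Lambda).$$
\end{df}

A morphism $f:F'\to F$ induces $Cf:C_{F'}\to C_F$,
$(s,c)\mapsto(f(s),f(c))$, and by restriction $h:C^t_{F'}\to C^t_F$. This
gives the following operations.

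\begin{itemize}
\item Pulling back characters along $c\to f(c)$ defines
$h^*\Lambda\to\Lambda$, locally an inclusion of cyclotomic fields. We obtain
$f^*$ on $K^{\chi}$, and also on $G^{\chi}$ when $h$ has finite
Tor-dimension.

\item If $f$ is proper and representable, so is $Cf$. Moreover
$c\simeq f(c)$, so that $h$ is a base change of $Cf$ and
$h^*\Lambda=\Lambda$. The presheaves $G$ on the two sites are sheaves, by
Proposition \ref{descent} below. For a local system $L$ of
finite-dimensional $\Q$-vector spaces on $C^t_F$, the direct image of
complexes gives
\begin{equation}\label{push}
h_*(G\otimes h^*L)\simeq(h_*G)\otimes L\longrightarrow G\otimes L .
\end{equation}
Taking $L=\Lambda$, we obtain $f_*:G^{\chi}(F')\to G^{\chi}(F)$.
\end{itemize}

\begin{thm}[To\"en]\label{main}
Let $F$ be a stack.
\begin{enumerate}
\item There is a morphism of ring spectra $\phi_F:K(F)\to K^{\chi}(F)$,
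compatible with inverse images. For regular $F$ it gives isomorphisms of
ring spectra
$$G(F)\simeq K(F)\simeq K^{\chi}(F)\simeq G^{\chi}(F).$$
\item When $\pi^t$ has finite Tor-dimension, there is a morphism
$\phi_F:G(F)\to G^{\chi}(F)$, compatible with inverse images. It is an
isomorphism when $F$ is a gerbe over an algebraic space.
\item There is an isomorphism $\psi_F:G(F)\to G^{\chi}(F)$, compatible with
direct images by proper representable morphisms.
\end{enumerate}
\end{thm}

The compatibilities are meant in the homotopy category. In (2) they concern
all morphisms of finite Tor-dimension between stacks satisfying the
hypothesis; see Proposition \ref{tor}. Composing $\phi_F$ with
rationalization gives the morphisms on integral $K$-theory and $G$-theory
which appear in \cite{T}.

\section{Proof of the main theorem}

\subsection{Descent}

For the morphism from a stack to its moduli space, the next statement is
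\cite[Prop.~3.1]{T}. The argument combines the method of Brown--Gersten and
Nisnevich with Thomason's use of transfers (\cite{BG,N,Th}). It needs no
bound on the dimension.

\begin{prop}\label{descent}
Let $Y\to M$ be a morphism from a stack to a noetherian algebraic space.
Then $V\mapsto G(Y\times_MV)$ is a sheaf on $M_{et}$.
\end{prop}

\begin{pf}
For a presheaf $E$ of rational spectra on $M_{et}$ and a closed subspace
$Z\subset V$, let $E_Z(V)$ be the fibre of $E(V)\to E(V-Z)$. Call $E$
\emph{good} if $E(\emptyset)=0$ and
\begin{itemize}
\item[(a)] $E_Z(V)\simeq E_{Z'}(V')$ whenever $V'\to V$ is \'etale and
$Z'=Z\times_VV'\to Z$ is an isomorphism;
\item[(b)] $E_*(V)\simeq E_*(V')^{\Gamma}$ whenever $V$ is affine and
$q:V'\to V$ is a torsor under a finite group $\Gamma$.
\end{itemize}
Sheaves are good. So is the fibre of a morphism of good presheaves, because
taking invariants is exact over $\Q$. The presheaf of the statement
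satisfies (a) by localization. It satisfies (b) because
$q^*q_*=\sum_{\gamma\in\Gamma}\gamma$, while $q_*q^*$ is multiplication by
$[q_*\cO]$; this class is a unit of $K_0(V)$, since classes of rank zero on
an affine scheme are nilpotent (\cite[II.4.6]{W}). Taking the fibre of the
morphism to the associated sheaf, we are reduced to showing that
\emph{a good presheaf $E$ with zero stalks is zero}.

For $x\in V$, let $V_x=\lim V_i$ be the henselization, the limit of the
affine \'etale neighbourhoods of $x$ with trivial residue extension. Such
neighbourhoods exist by \cite[II.6.4]{Kn}. Extend $E$ to $(V_x)_{et}$ by
passing to the colimit. The extension has zero stalks, and it is good
because the data in (a) and (b) descend to some $V_i$. By (b), $E_*(V_x)$
injects into the colimit over the connected Galois covers of $V_x$, which is
a stalk. So $E(V_x)=0$.

We claim that $E(V)=0$ as soon as $E(V_x-x)=0$ for all $x\in V$. If not,
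choose a minimal reduced closed $Z\subset V$ with $E_Z(V)\neq0$, and a
generic point $x$ of $Z$. For a cofinal set of $i$, the morphism
$Z_i=Z\times_VV_i\to Z$ is an open immersion. By (a), the fibre of
$E_Z(V)\to E_{Z_i}(V_i)$ is then $E_{Z-Z_i}(V)$, which vanishes by
minimality. In the colimit we find $E_Z(V)\simeq E_{\{x\}}(V_x)=0$, a
contradiction.

Each $V_x-x$ is a noetherian scheme of finite dimension, less than that of
$V$. By induction on the dimension, for all $M$ and $E$ at once, the claim
gives $E(V)=0$ when $\dim V$ is finite. One more application gives it for
all $V$.
\end{pf}

As a consequence we can compute $G^{\chi}$ in a chart. In the notation of
(\ref{chart}), put $n=|c|$ and
$$Y_c=X^c\otimes\Z[1/n,\zeta_n],\qquad\Gamma_c=N_c\times(\Z/n)^{\times}.$$
Then $Y_c$ is a $\Gamma_c$-torsor over the corresponding piece of $C^t_F$.
On $Y_c$ the sheaf $\Lambda$ is constant, with value
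$\Lambda_c\simeq\Q(\zeta_n)$, and $G\otimes\Lambda_c$ is already a sheaf by
the proposition. Therefore
\begin{equation}\label{local}
G^{\chi}([X/H])\simeq\prod_c\,(G(Y_c)\otimes\Lambda_c)^{h\Gamma_c}.
\end{equation}
On homotopy groups these are ordinary invariants.

\subsection{Existence of the idempotent}

Let $F$ be a stack with moduli space $M$. On $M_{et}$, let $\cK_F$ be the
sheaf of ring spectra associated with $V\mapsto K(C_{F_V})$, and put
$\cG_F(V)=G(C_{F_V})$. By Proposition \ref{descent}, $\cG_F$ is a sheaf,
and so it is a module over $\cK_F$.

Consider a piece $[X^c/N_c]$ in a chart. Every subgroup $b\subset c$ is
normal in $N_c$. The permutation representation on $N_c/b$ gives a vector
bundle $\cO[N_c/b]$, and we put
\begin{equation}\label{idem}
\epsilon_b=\frac{[\cO[N_c/b]]}{[N_c:b]},\qquad
e_c=\epsilon_c\prod_{b\subsetneq c}(1-\epsilon_b)
\qquad\text{in }K_0([X^c/N_c]).
\end{equation}
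The $N_c$-set $N_c/b\times N_c/b$ is a sum of $[N_c:b]$ copies of $N_c/b$.
So $\epsilon_b$ and $e_c$ are idempotents. As a character of $N_c$,
$\epsilon_b$ is the indicator function of $b$. Hence \emph{$e_c$ is the
indicator function of the set of generators of $c$}.

\begin{prop}\label{glue}
There is a unique idempotent $e_F\in\pi_0\cK_F(M)$ which is given by the
classes $e_c$ in every chart. If $f:F'\to F$ is representable, then
$(Cf)^*e_F=e_{F'}$.
\end{prop}

\begin{pf}
We first recall why idempotents glue. Let $R$ be a commutative ring
spectrum, and consider the self-map $x\mapsto x^2-x$ of $\Omega^{\infty}R$.
At an idempotent $e$, it acts on the higher homotopy groups by the unit
$2e-1$. So its homotopy fibre over $0$ is the discrete set of idempotents of
$\pi_0R$. Fibres commute with limits, and therefore the idempotents of the
rings $\pi_0\cK_F(V)$ form a sheaf of sets.

It remains to see that two charts over the same affine $V$ give the same
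classes locally on $V$. Restrict to the open and closed part of $C_{F_V}$
where the universal group has order $n$. Let $b$ be its unique subgroup of a
given order dividing $n$, and let $\epsilon_b,\epsilon'_b$ be the classes
given by the two charts. In the first chart, $\cO[N_c/b]=q_*\cO$ for the
covering
$$q:X^c\times Bb=[X^c/b]\longrightarrow[X^c/N_c].$$
Let $\cE$ be a vector bundle on which $b$ acts trivially. Then $q^*\cE$
comes from $X^c$. As $X^c$ is finite over $V$, after localizing on $V$ this
bundle is free on each part where its rank is constant. The projection
formula then gives $\epsilon_b\cdot[\cE]=\mathrm{rk}(\cE)\,\epsilon_b$.
This applies to the bundle defining $\epsilon'_b$, so locally
$\epsilon_b\epsilon'_b=\epsilon_b$. By symmetry $\epsilon_b=\epsilon'_b$
locally, as required.

Finally, if $f$ is representable, a chart $[X/H]$ of $F$ pulls back to a
chart $[X'/H]$ of $F'$ with the same group. The classes (\ref{idem})
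correspond to each other, and such charts cover the moduli space of $F'$.
\end{pf}

\begin{df}
We denote by $P(F)$ the spectrum of global sections of the direct summand
$e_F\cG_F$ of $\cG_F$. It is a direct summand of $G(C_F)$.
\end{df}

If $f$ is proper and representable, the projection formula says that
$(Cf)_*$, as a morphism of sheaves on $M_{et}$, is linear over
$V\mapsto K(C_{F_V})$. It is then linear over $\cK_F$, and by Proposition
\ref{glue} it restricts to $f_*:P(F')\to P(F)$. In the same way we get
$f^*:P(F)\to P(F')$ when $f$ is representable and $Cf$ is flat. In a chart,
\begin{equation}\label{localP}
P([X/H])=\prod_c\,e_c\,G([X^c/N_c]).
\end{equation}

\subsection{Proof of the theorem}

\noindent\textit{The morphism $\phi_F$:}
\medskip

This is To\"en's construction. An object $U$ of $(C^t_F)_{et}$ carries a
pair $(s,c)$, on which $c$ acts by automorphisms. So $U\to C^t_F$ factors
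naturally through an \'etale morphism $B_Uc\to C^t_F$ from the classifying
stack. A character of $c$ is a line bundle on $B_Uc$. Pulling back from $U$
and tensoring with these line bundles gives a morphism of presheaves
$$G(U)\otimes\Q[\cX(U)]\longrightarrow G(B_Uc).$$
When $U$ is connected and $c$ is diagonalizable, this is an isomorphism, by
the decomposition into eigensheaves. It is thus an isomorphism on stalks,
and we can define
$$d:G(C^t_F)\longrightarrow\mathbb{H}(U\mapsto G(B_Uc))
\xleftarrow{\ \sim\ }\mathbb{H}(G\otimes\Q[\cX])
\longrightarrow G^{\chi}(F).$$
The same construction gives $d:K(C^t_F)\to K^{\chi}(F)$. It has the
following properties.

\begin{itemize}
\item For $K$ the three arrows are morphisms of rings, and for $G$ they are
morphisms of modules over these. Indeed, the passage from characters to line
bundles is symmetric monoidal.

\item The arrows commute with inverse images. Indeed, a morphism $U'\to U$
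over $h:C^t_{F'}\to C^t_F$ induces $B_{U'}c'\to B_Uc$ over $h$, and this
pulls back the line bundle of a character to that of the pulled back
character.

\item For $G$ they commute with proper representable direct images. Indeed,
let $U'=h^{-1}(U)$. Then $B_{U'}c\to B_Uc$ is a flat base change both of $h$
and of $U'\to U$. Base change and the projection formula deal with the first
two arrows, and the naturality of (\ref{push}) in $L$ with the third.
\end{itemize}

These compatibilities come from canonical isomorphisms of exact functors,
so they hold for the corresponding sheaves on $M_{et}$. We put
$$\phi_F=d\circ(\pi^t)^*$$
on $K(F)$, and also on $G(F)$ when $\pi^t$ has finite Tor-dimension. This
proves the first assertions of (1) and (2).

\bigskip
\noindent\textit{The morphism $\psi_F$:}
\medskip

Restricting $\pi_*$ and $d\circ j^*$ to the summand $P(F)$ of $G(C_F)$, we
obtain
$$\alpha:P(F)\longrightarrow G(F),\qquad
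\beta:P(F)\longrightarrow G^{\chi}(F).$$
By what precedes, both commute with proper representable direct images. So
the next proposition proves (3), with
$$\psi_F=\beta\circ\alpha^{-1},$$
and it also completes (2).

\begin{prop}\label{key}
For every stack $F$, the morphisms $\alpha$ and $\beta$ are isomorphisms.
If $F$ is a gerbe over an algebraic space, so is
$\phi_F:G(F)\to G^{\chi}(F)$.
\end{prop}

We start with the basic case. Given a field $k$, call an element or a cyclic
subgroup of a finite group $H$ \emph{tame} if its order is invertible in
$k$. Call $k$ \emph{large} if every tame cyclic subgroup is diagonalizable
over $k$, and every simple $k[N]$-module, for every subgroup $N\subset H$,
has endomorphism ring $k$. Every field has a large finite extension.

Let $R(N)$ be the Grothendieck ring of finite-dimensional $k[N]$-modules.
For large $k$, the Brauer character identifies $R(N)\otimes\C$ with the ring
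of class functions on the tame elements of $N$, and restriction and
induction are given by the usual formulas (\cite[\S18]{Se}). In
characteristic zero this is ordinary character theory.

\begin{lem}\label{point}
Proposition \ref{key} holds for $F=[\Spec k/H]$, where $H$ acts trivially
and $k$ is large.
\end{lem}

\begin{pf}
By d\'evissage, $G_*([\Spec k/N])=R(N)\otimes K_*(k)$. Computing as in
(\ref{local}), with the torsors $\Spec k\to[\Spec k/N_c]$, we also get
$$G^{\chi}_*(F)=\bigoplus_{c\ \mathrm{tame}}\Lambda_c^{N_c}\otimes K_*(k).$$
The three morphisms are $K_*(k)$-linear. It is therefore enough to treat
degree $0$, after tensoring with $\C$.

Let $c^{\times}$ be the set of generators of $c$. Every element generates
exactly one cyclic subgroup, so the set of tame conjugacy classes of $H$ is
$$\Sigma=\coprod_{c\ \mathrm{tame}}c^{\times}/N_c .$$
Each of our three vector spaces is the space of functions on $\Sigma$.
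\begin{itemize}
\item For $G_0(F)\otimes\C=R(H)\otimes\C$ this was just recalled.
\item The space $e_c(R(N_c)\otimes\C)$ consists of the class functions
supported on the tame elements of $c^{\times}$. It is zero if $c$ is not
tame, and it is the space of functions on $c^{\times}/N_c$ otherwise. This
settles $P_0(F)\otimes\C$.
\item For tame $c$, the quotient $R(c)\otimes\C\to\Lambda_c\otimes\C$ is
the restriction of functions from $c$ to $c^{\times}$. This settles
$G^{\chi}_0(F)\otimes\C$.
\end{itemize}
On $R(N_c)$, the morphism $d$ is restriction to $c$ followed by this
quotient. So $\beta$ and $\phi_F$ are the identity of $\C^{\Sigma}$. The
morphism $\alpha$ is induction. It sends a family $(u_c)$, with $u_c$
extended by zero outside $c^{\times}$, to the function
$$g\longmapsto\sum_c\ \sum_{a\in H/N_c}u_c(a^{-1}ga).$$
Exactly one pair $(c,aN_c)$ satisfies $aca^{-1}=\langle g\rangle$, and the
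other terms vanish. So $\alpha$ is the identity as well.
\end{pf}

\noindent\textit{Proof of Proposition \ref{key}:}
Let $\theta$ be one of the three morphisms. It comes from a morphism of
sheaves on $M_{et}$, so we may assume that $M$ is affine and $F=[X/H]$. In
the case of $\phi_F$ we may assume that $X=M$ with trivial action, since a
gerbe is \'etale locally of this form; $\pi$ is then \'etale.

For a noetherian $M$-scheme $T$, let $\theta_T$ be the morphism attached to
$F_T=[X_T/H]$, and let $E(T)$ be its source or its target. The morphisms
$\theta_T$ commute with flat inverse images and finite direct images in $T$,
as morphisms of sheaves. This follows from the properties of $d$ and flat
base change. Moreover:
\begin{itemize}
\item[(i)] if $Z\subset T$ is a closed subscheme, direct image identifies
$E(Z)$ with the fibre of $E(T)\to E(T-Z)$;
\item[(ii)] if $\Spec k$ is a generic point of a reduced $T$, then
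$E_*(\Spec k)=\colim E_*(V)$, over its open neighbourhoods $V$;
\item[(iii)] if $k'/k$ is a finite extension, inverse image followed by
direct image is multiplication by $[k':k]$ on $E_*(\Spec k)$.
\end{itemize}
Indeed, these properties hold for $T\mapsto G(Y\times_MT)$, for any stack
$Y$ over $M$. They pass to the direct summands (\ref{localP}) and to the
invariants (\ref{local}).

Suppose first that $T=\Spec k$. By (iii), $\theta_{\Spec k}$ is a retract of
$\theta_{\Spec k'}$ on homotopy groups, so we may replace $k$ by a finite
extension. Thus we may assume that $k$ is large, and that all points of the
finite $k$-scheme $X_T$ are rational. By d\'evissage, (\ref{local}) and
(\ref{localP}), the direct image along $(F_T)_{red}\to F_T$ is an
isomorphism on $G$, $P$ and $G^{\chi}$. It commutes with $\alpha$ and
$\beta$, and in the case of $\phi_F$ the stack $F_T$ is already reduced.
Now $(F_T)_{red}$ is a disjoint union of classifying stacks of subgroups of
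$H$. So $\theta_T$ is an isomorphism by Lemma \ref{point}.

We conclude by noetherian induction on the closed subschemes $T$ of $M$.
Assume that $T$ is nonempty and that $\theta_Z$ is an isomorphism for every
closed subscheme $Z\subsetneq T$. If $T$ is not reduced, apply (i) to
$Z=T_{red}$. If it is reduced, (i) shows that the cone of $\theta_T$ maps
isomorphically to the cone of $\theta_V$, for every nonempty open
$V\subset T$. Let $V$ shrink to a generic point. By (ii) and the case of a
field, this cone is zero.\hfill$\Box$

\bigskip
\noindent\textit{The regular case:}
\medskip

\begin{lem}\label{fixed}
\'Etale locally, $\pi^t$ is given on local rings by surjections $A\to A/I$
with $I\cap\m^2=\m I$, where $\m$ is the maximal ideal of $A$. In
particular $C^t_F$ is regular if $F$ is.
\end{lem}

\begin{pf}
In an affine chart, let $A$ be the local ring of $X\otimes\Z[1/n,\zeta_n]$
at a point of $Y_c$. It is graded by the characters of $c$, and $\m$ is
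homogeneous. The ideal $I\subset\m$ of $Y_c$ is generated by the elements of
nontrivial degree. In nontrivial degrees $\m^2$ is contained in $\m I$, and
in the trivial degree $I$ is contained in $I^2$. So $I\cap\m^2=\m I$. This
means that $I$ is generated by part of a minimal system of generators of
$\m$, which gives the last assertion.
\end{pf}

Let $K_*(F)$ act on $P_*(F)$ through $\pi^*$, and on $G^{\chi}_*(F)$ through
$\phi_F$. Then $\alpha$ is linear by the projection formula, and $\beta$ is
linear because $d$ is. Hence, for every stack $F$,
$$\psi_F(y\cdot x)=\phi_F(y)\cdot\psi_F(x)
\qquad\text{for }y\in K_*(F),\ x\in G_*(F).$$
Suppose that $F$ is regular. Then $K(F)=G(F)$, and
$K^{\chi}(F)=G^{\chi}(F)$ by the lemma. Taking $x=1$, we get
$$\psi_F(y)=\phi_F(y)\cdot\psi_F(1).$$
Since $\psi_F$ is surjective, the left side equals $1$ for some $y$, so
$\psi_F(1)$ is a unit. Therefore $\phi_F=\psi_F(1)^{-1}\psi_F$ is bijective
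on homotopy groups. This proves (1), and with it Theorem
\ref{main}.\hfill$\Box$

\bigskip
\noindent\textit{Remark:} The theorem asserts the existence of $\psi_F$, and
we have not compared our isomorphism with the one that To\"en constructs
from envelopes. Nor do we discuss his Lefschetz--Riemann--Roch formula
\cite[Thm.~2.5]{T}, apart from the module property just obtained.

\section{Complement on inverse images}

The inverse image on $G^{\chi}$ requires $h:C^t_{F'}\to C^t_F$ to have
finite Tor-dimension. In \cite{T} the construction of this inverse image is
left to the reader. We check here that, in the situation of Theorem
\ref{main}(2), the requirement is automatic. The argument is the one used in
the classical proof of the homological criterion for regularity.

\begin{prop}\label{tor}
If $f:F'\to F$ and the two projections $C^t_F\to F$ and $C^t_{F'}\to F'$
have finite Tor-dimension, then so does $h$.
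\end{prop}

\begin{pf}
The composite $\pi^th=f\pi^t$ has Tor-dimension at most some $r$. Take
$A\to B=A/I$ as in Lemma \ref{fixed}, with residue field $k$. By hypothesis
$B$ has finite projective dimension over $A$. By the local criterion of
flatness, it is enough to show that a $B$-module $N$ with $\Tor^A_i(N,k)=0$
for all $i>r$ also has $\Tor^B_i(N,k)=0$ for all $i>r$.

We may assume that $I\neq0$. A nonzero ideal of finite projective dimension
in a noetherian local ring contains a nonzerodivisor (\cite[1.4.7]{BH}). By
prime avoidance there is such an element $x\in I-\m I$. Then $x\notin\m^2$,
so $x$ spans a direct summand $k$ of $\m/x\m$. For $i\geq1$ it follows that
$\Tor^{A/x}_i(N,k)$ is a direct summand of
$$\Tor^{A/x}_i(N,\m/x\m)=\Tor^A_i(N,\m)=\Tor^A_{i+1}(N,k).$$
So the vanishing passes from $A$ to $A/x$. The same argument shows that $B$
has finite projective dimension over $A/x$. The ideal $I/x$ again satisfies
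the condition of Lemma \ref{fixed}, and it has one generator fewer. We
conclude by induction.
\end{pf}

\end{document}
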